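\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\norm}{\operatorname{norm}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\lf}{\operatorname{lf}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ii}{{\rm i}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
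\newcommand{\cX}{{\mathcal X}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bfF}{{\boldsymbol{F}}}
\newcommand{\bfY}{{\boldsymbol{Y}}}
\newcommand{\bfcA}{{\boldsymbol{\cA}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A Poisson formula for arbitrary sparse systems]{A Poisson formula for the sparse resultant of an arbitrary system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Poisson formula for the sparse resultant that holds for every system of Laurent polynomials over an algebraically closed field of any characteristic. The directional resultants may vanish, and the system may have zeros of any dimension in the torus or at toric infinity. Each vanishing resultant is replaced by its first nonzero derivative, and the zeros at infinity contribute explicit tame symbols. We deduce a formula for the product of the roots of any square system with finitely many roots in the torus.

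The proof uses Weil reciprocity to compute the lowest coefficient of the norm of a rational function over a general complete intersection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Poisson formula writes the resultant of $n+1$ polynomials in $n$ variables as the product of the values of one of them at the common roots of the others, multiplied by resultants in fewer variables. It underlies much of the use of resultants for solving equations. Its sparse version was stated by Pedersen and Sturmfels \cite{PS93}, and was established for all families of supports by D'Andrea and Sombra \cite{DS15}.

The theorem of D'Andrea and Sombra still restricts the coefficients: no directional resultant is allowed to vanish. This excludes every system having fewer isolated roots than the mixed volume predicts. For such systems, Rojas \cite{Roj99}, extending work of Canny \cite{Can90}, showed that the resultant, or the lowest term of a perturbation of it, still splits into linear forms attached to zeros in a toric variety. A splitting of this kind leaves open the scalar factor, which is what a Poisson formula computes. Exact product formulae are known when the degeneration consists in setting some coefficients to zero \cite{Min03,DJS23}.

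In this paper we remove the restriction on the coefficients, and also the restriction to characteristic zero.

Let $K$ be an algebraically closed field, $M$ a lattice of rank $n\ge1$, $N$ its dual lattice and $\T_M=\Hom(M,K^\times)$ the associated torus, with characters $\chi^a$, $a\in M$. For $i=0,\dots,n$, take a nonempty finite subset $\cA_i=\{a_{i,1},\dots,a_{i,c_i}\}$ of $M$ with convex hull $\Delta_i$, a set of variables $\bfu_i=\{u_{i,1},\dots,u_{i,c_i}\}$, and put
\[
F_i=\sum_{j=1}^{c_i}u_{i,j}\chi^{a_{i,j}}.
\]
Following \cite{Est10,DS15}, the \emph{sparse resultant} $\Res_{\bfcA}\in\Z[\bfu_0,\dots,\bfu_n]$ of the family $\bfcA=(\cA_0,\dots,\cA_n)$ is a primitive equation for the direct image, in the space of coefficients, of the incidence variety $F_0=\dots=F_n=0$.

For a primitive vector $v\in N$ set $h_{\cA_i}(v)=\min_{a\in\cA_i}\langle a,v\rangle$, and let $\cA_{i,v}$ be the set of points where this minimum is attained. If $f_i$ is supported in $\cA_i$, we write $f_{i,v}$ for its part supported in $\cA_{i,v}$. A bar indicates that the index $0$ is omitted, as in $\ov\bff=(f_1,\dots,f_n)$ or $\ov\bff_v=(f_{1,v},\dots,f_{n,v})$. The \emph{directional resultant} $\Res_{\ov\bfcA_v}$ is the sparse resultant of $\cA_{1,v},\dots,\cA_{n,v}$, translated into the lattice $v^\bot\cap M$. It equals $1$ for all but finitely many $v$. The formula of \cite[Theorem~1.1]{DS15} says that, if $K=\CC$ and $\Res_{\ov\bfcA_v}(\ov\bff_v)\ne0$ for all $v$, then
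\begin{equation}\label{eq:DS}
\Res_{\bfcA}(f_0,\ov\bff)=\pm\prod_v\Res_{\ov\bfcA_v}(\ov\bff_v)^{-h_{\cA_0}(v)}\cdot\prod_\xi f_0(\xi)^{m_\xi},
\end{equation}
where $\xi$ runs over the isolated roots of $\ov\bff$ in $\T_M$ and $m_\xi$ is the multiplicity. Our extension needs two constructions.

The first one deals with resultants that vanish. Order the monomials in $\ov\bfu$ lexicographically, with
\begin{equation}\label{eq:order}
1<u_{1,1}<\dots<u_{1,c_1}<u_{2,1}<\dots<u_{n,c_n},
\end{equation}
and write $\lc(R)$ for the coefficient of the smallest monomial occurring in a nonzero polynomial $R$. We set
\[
R^*(\ov\bff)=\lc\big(R(\ov\bff+\ov\bfF)\big).
\]
This is the first nonzero Taylor coefficient of $R$ at $\ov\bff$, and it equals $R(\ov\bff)$ whenever this value is nonzero. We obtain scalars $\Res^*_{\ov\bfcA_v}(\ov\bff_v)\in K^\times$ and a nonzero polynomial $\Res^*_{\bfcA}(F_0,\ov\bff)\in K[\bfu_0]$.

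The second construction supplies the missing roots. Let $X$ be the toric variety of a complete fan on whose cones all the $h_{\cA_i}$ are linear. The Laurent polynomials
\[
f_i,\ \chi^{a_{i,1}},\ \dots,\ \chi^{a_{i,c_i}}
\]
are sections of a line bundle on $X$, and $\ov\bff$ defines a subscheme $Z\subset X$. For a variety $Y$ mapping to $X$, let $s_i(Y)$ be the first member of this list that does not vanish identically on $Y$. A \emph{flag} is a sequence $Y_n=X,Y_{n-1},\dots,Y_0$ in which $Y_{i-1}$ is the normalization of a component of the divisor of $s_i(Y_i)$ on $Y_i$. Its multiplicity is the product of the multiplicities of these components. It takes a nonzero rational function $g_n=g$ on $X$ to a scalar $g_0$ through the tame symbols
\[
g_{i-1}=\big(s_i(Y_i)/s_i(Y_{i-1}),\,g_i\big)\in K(Y_{i-1})^\times ,
\]
see \eqref{eq:tame}. There are finitely many flags. Adding the multiplicities and multiplying the scalars over the flags that end at a point $\zeta\in X$ gives an integer $m_\zeta\ge0$ and a symbol $[g]_\zeta\in K^\times$. We call $\zeta$ a \emph{virtual root} of $\ov\bff$ if $m_\zeta>0$.

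The virtual roots lie in $Z$, they include the isolated points of $Z$ with their usual multiplicities, and $\sum_\zeta m_\zeta$ is the mixed volume $\MV_M(\Delta_1,\dots,\Delta_n)$. To each of them we attach a point $\wh\zeta\in\T_M$ that projects to $\zeta$ in the torus orbit of $\zeta$ and satisfies
\[
\chi^a(\wh\zeta)^{m_\zeta}=[\chi^a]_\zeta\quad\text{for all }a\in M .
\]
Let $F_{0,\zeta}$ be the part of $F_0$ supported in the face of $\Delta_0$ that corresponds to this orbit. For $\zeta\in\T_M$ we simply have $\wh\zeta=\zeta$ and $F_{0,\zeta}=F_0$.

\begin{theorem}\label{thm:main}
Let $f_i\in K[M]$ be any Laurent polynomial with support contained in $\cA_i$, $i=1,\dots,n$. Then
\begin{equation}\label{eq:main}
\Res^*_{\bfcA}(F_0,\ov\bff)=\pm\prod_v\Res^*_{\ov\bfcA_v}(\ov\bff_v)^{-h_{\cA_0}(v)}\cdot\prod_\zeta F_{0,\zeta}(\wh\zeta)^{m_\zeta},
\end{equation}
where $v$ runs over the primitive vectors of $N$ and $\zeta$ over the virtual roots of $\ov\bff$. In particular, either $\Res_{\bfcA}(f_0,\ov\bff)=0$ for all $f_0$, or $\Res_{\bfcA}(f_0,\ov\bff)$ equals the right-hand side evaluated at $f_0$, for all $f_0$ supported in $\cA_0$.
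\end{theorem}

The sign is that of the generic identity \cite[Theorem~4.2]{DS15}. It depends neither on $\ov\bff$ nor on $K$, and we do not normalize it. When no directional resultant vanishes, \eqref{eq:main} reduces to \eqref{eq:DS}, see Proposition~\ref{prop:DS}.

\begin{example}\label{ex:conic}
Let $K=\CC$, $M=\Z^2$, $\cA_0=\cA_1=\{(1,0),(0,1),(0,0)\}$, and let $\cA_2$ be the set of exponents of the monomials of degree at most $2$. Take $X=\P^2$ and
\[
f_0=\alpha_1x+\alpha_2y+\alpha_3,\quad f_1=x-y-\gamma,\quad f_2=x^2-y^2-1,
\]
with $\gamma^4\ne1$. Only $v=(-1,-1)$ contributes to the first product, with exponent $1$, and its directional resultant vanishes. Adding $u_{1,1}x$ to $f_1$ turns it into $\pm((1+u_{1,1})^2-1)$, and so $\Res^*_{\ov\bfcA_v}(\ov\bff_v)=\pm2$.

The line and the conic meet at the point $\zeta$ at infinity where $y/x=1$. Its symbol is computed on the conic, from the function
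\[
\frac{f_1}{x}=\frac{1}{x(x+y)}-\frac{\gamma}{x}.
\]
If $\gamma\ne0$ we find $m_\zeta=1$ and $\wh\zeta=(\gamma,\gamma)$, and the other virtual root is $\xi=\big(\frac{1+\gamma^2}{2\gamma},\frac{1-\gamma^2}{2\gamma}\big)$. If $\gamma=0$ we find $m_\zeta=2$ and $\wh\zeta=(1/\sqrt2,1/\sqrt2)$. Theorem~\ref{thm:main} gives the values $\pm2\gamma(\alpha_1+\alpha_2)f_0(\xi)$ and $\pm(\alpha_1+\alpha_2)^2$, respectively. Both agree with the direct computation
\[
\Res_{\bfcA}(f_0,f_1,f_2)=\pm(\alpha_1+\alpha_2)\big((1+\gamma^2)\alpha_1+(1-\gamma^2)\alpha_2+2\gamma\alpha_3\big),
\]
whereas the right-hand side of \eqref{eq:DS} is zero.
\end{example}

A first consequence is a formula for the product of the roots that imposes no condition at infinity. It extends \cite[Corollary~1.3]{DS15}.

\begin{corollary}\label{cor:roots}
Let $f_i\in K[M]$ have support contained in $\cA_i$, $i=1,\dots,n$, and suppose that $\ov\bff$ has finitely many roots $\xi$ in $\T_M$. Then, for $a\in M$,
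\[
\prod_\xi\chi^a(\xi)^{m_\xi}=\pm\prod_v\Res^*_{\ov\bfcA_v}(\ov\bff_v)^{\langle a,v\rangle}\cdot\prod_{\zeta\notin\T_M}[\chi^a]_\zeta^{-1},
\]
the last product being over the virtual roots outside the torus.
\end{corollary}

The factors in Theorem~\ref{thm:main} depend on how the equations and the supports are ordered. Some choice is unavoidable if the factors are to be attached to points of $Z$ (Example~\ref{ex:choice}). Our second formula has no hypothesis on $\ov\bff$ either, and it uses no ordering. In exchange, its factors are rational functions of $\ov\bfu$.

Write $\lf(R)$ for the homogeneous part of lowest degree of a polynomial or power series $R$, and extend $\lf$ multiplicatively to quotients. To each connected component $W$ of $Z$ we attach a homomorphism $\Lambda_W\colon K(X)^\times\to K(\ov\bfu)^\times$, given by tame symbols along the normal cone of $W$ (Definition~\ref{def:Lambda}).

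For an isolated point $\zeta$ of $Z$ it reduces to local linear algebra. Choose $b_i\in\cA_i$ such that the section $\chi^{b_i}$ does not vanish at $\zeta$, and set
\begin{equation}\label{eq:local}
y_i=\chi^{-b_i}f_i\in\cO_{X,\zeta},\qquad \ell_{i,\zeta}=(\chi^{-b_i}F_i)(\zeta)\in K[\bfu_i].
\end{equation}
The completed local ring $\wh\cO_{X,\zeta}$ is free of rank $m_\zeta$ over $K[[y_1,\dots,y_n]]$. We denote by $\norm_\zeta$ the norm of this algebra, extended multiplicatively to $K(X)^\times$.

\begin{theorem}\label{thm:canonical}
Let $f_i\in K[M]$ be any Laurent polynomial with support contained in $\cA_i$, $i=0,\dots,n$, with $f_0\ne0$. Then
\begin{equation}\label{eq:canonical}
\lf\big(\Res_{\bfcA}(f_0,\ov\bff+\ov\bfF)\big)=\pm\prod_v\lf\big(\Res_{\ov\bfcA_v}(\ov\bff_v+\ov\bfF_v)\big)^{-h_{\cA_0}(v)}\cdot\prod_W\Lambda_W(f_0),
\end{equation}
where $W$ runs over the connected components of $Z$. If $W$ consists of a single point $\zeta$, then
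\begin{equation}\label{eq:isolated}
\Lambda_\zeta(g)=\lf(\norm_\zeta(g))(-\ell_{1,\zeta},\dots,-\ell_{n,\zeta})\quad\text{for all }g\in K(X)^\times.
\end{equation}
\end{theorem}

Again, the left-hand side of \eqref{eq:canonical} is $\Res_{\bfcA}(f_0,\ov\bff)$ whenever this value is nonzero. When $X$ is smooth and projective and $Z$ is finite, we deduce a Poisson formula in homogeneous coordinates with one explicit constant for each ray of the fan (Corollary~\ref{cor:cox}). We also obtain a formula that evaluates $f_0$ only at the roots in the torus (Corollary~\ref{cor:torus}), and a product formula on an arbitrary normal complete variety (Corollary~\ref{cor:variety}).

Both theorems start from the generic identity of D'Andrea and Sombra, applied to the system $\ov\bff+\ov\bfF$. The problem is then to find the lowest term of the product of the values of $f_0$ at the roots of this perturbed system, without solving it. For Theorem~\ref{thm:main} we apply Weil reciprocity on the curve cut out by all the perturbed equations but one. This moves the computation to the components of a divisor and allows an induction on the dimension. For Theorem~\ref{thm:canonical} we use the deformation to the normal cone.

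In \S\ref{sec:prelim} we collect what we need on tame symbols and sparse resultants. In \S\ref{sec:flags} we study flags and their symbols on a normal complete variety. In \S\ref{sec:poisson} we prove the results above and their consequences. In \S\ref{sec:comparison} we discuss the relation with earlier work, including the origin of the tools, and give two more examples.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral and defined over $K$. We set $c=c_1+\dots+c_n$, $\A^c=\Spec(K[\ov\bfu])$ and $\F=K(\ov\bfu)$.

\subsection{Lowest terms and tame symbols}\label{sec:tame}

In the order \eqref{eq:order}, two monomials are compared first by their exponents in $u_{n,c_n}$, then by those in the preceding variable, and so on. The maps $\lc$ and $\lf$ are multiplicative, and so they extend to homomorphisms on $\F^\times$. For $R\in\F^\times$, the function $\lf(R)$ is the coefficient of the lowest power of $t$ in $R(t\ov\bfu)\in\F((t))$.

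Let $E$ be a field with a surjective valuation $\ord\colon E^\times\to\Z$ and residue field $\kappa$. The \emph{tame symbol} of $\phi,g\in E^\times$ is the residue class
\begin{equation}\label{eq:tame}
(\phi,g)=(-1)^{\ord(\phi)\ord(g)}\,\frac{g^{\ord(\phi)}}{\phi^{\ord(g)}}\in\kappa^\times .
\end{equation}
It is multiplicative in each argument. For a prime divisor $D$ of a normal variety, we write $(\phi,g)_D\in K(D)^\times$ for the symbol of the valuation $\ord_D$.

We will use two classical facts, for which we refer to \cite[\S7.4]{GS06} and \cite[\S\S1--2]{Ros96}. The first is Weil reciprocity. The second is the compatibility of tame symbols with norms, together with the observation that $(-t,h)$ is the coefficient of the lowest power of $t$ in a Laurent series $h$.

\begin{proposition}\label{prop:weil}
Let $k$ be a field.
\begin{enumerate}
\item\label{item:weil} If $\Gamma$ is a regular proper integral curve over $k$ and $\phi,g\in k(\Gamma)^\times$, then $\prod_p\norm_{k(p)/k}((\phi,g)_p)=1$, the product being over the closed points of $\Gamma$.
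\item\label{item:norm} If $E$ is a finite extension of $k((t))$ with residue field $\kappa$ and $g\in E^\times$, then the coefficient of the lowest power of $t$ in $\norm_{E/k((t))}(g)$ is $\norm_{\kappa/k}((-t,g))$.
\end{enumerate}
\end{proposition}

For a variety $V$ of dimension $c$ with a morphism to $\A^c$, we define
\[
\norm_V\colon K(V)^\times\longrightarrow\F^\times
\]
as the norm of the finite extension $K(V)/\F$ if the morphism is dominant, and as the constant map $1$ otherwise. Let $\Omega$ be a normal variety of dimension $c+1$, proper over $\A^c$. Its generic fiber is empty or a regular proper integral curve over $\F$, whose closed points correspond to the prime divisors of $\Omega$ that dominate $\A^c$. Hence Proposition~\ref{prop:weil}\eqref{item:weil} gives
\begin{equation}\label{eq:weil}
\prod_V\norm_V\big((\phi,g)_V\big)=1\quad\text{for all }\phi,g\in K(\Omega)^\times,
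\end{equation}
the product being over the prime divisors $V$ of $\Omega$.

\subsection{Toric varieties and sparse resultants}\label{sec:toric}

A complete fan $\Sigma$ on $N_\R$ is \emph{adapted} to $\cA_i$ if $h_{\cA_i}$ is linear on each of its cones. We fix a fan $\Sigma$ adapted to $\cA_1,\dots,\cA_n$ and denote by $X$ its toric variety, see \cite{Ful93}. It is normal, complete and Cohen--Macaulay \cite{Hoc72}. We will say when $\Sigma$ is also required to be adapted to $\cA_0$.

If $\Sigma$ is adapted to $\cA_i$, the characters $\chi^a$, $a\in\cA_i$, generate an invertible subsheaf $L_i$ of the constant sheaf $K(X)$. For $\sigma\in\Sigma$ set
\[
\cA_{i,\sigma}=\{a\in\cA_i\mid\langle a,v\rangle=h_{\cA_i}(v)\text{ for all }v\in\sigma\}.
\]
For any $b\in\cA_{i,\sigma}$, the section $\chi^b$ generates $L_i$ on the affine chart $X_\sigma$. The sections $\chi^a$ with $a\in\cA_i\setminus\cA_{i,\sigma}$ vanish on the orbit $O(\sigma)$. The intersection number of $L_1,\dots,L_n$ is $\MV_M(\Delta_1,\dots,\Delta_n)$.

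By \cite[Proposition~3.8]{DS15}, $\Res_{\ov\bfcA_v}$ is nontrivial only if $\sum_{i=1}^n\cA_{i,v}$ has affine dimension $n-1$. In that case $v$ spans a ray of $\Sigma$. Sparse resultants are primitive, and so their images in the polynomial ring over $K$ are nonzero.

The generic Poisson formula \cite[Theorem~4.2 and Remark~4.3]{DS15} is the identity in $\Q(\ov\bfu)[\bfu_0]$
\begin{equation}\label{eq:genericQ}
\Res_{\bfcA}=\pm\prod_v\Res_{\ov\bfcA_v}(\ov\bfF_v)^{-h_{\cA_0}(v)}\cdot\norm_{B_\Q/\Q(\ov\bfu)}(F_0),
\end{equation}
where $B_\Q=\Q(\ov\bfu)[M]/(F_1,\dots,F_n)$ and the norm is the determinant of the multiplication by $F_0$. We first transfer it to $K$.

\begin{lemma}\label{lem:generic}
Let $f_i\in K[M]$ have support contained in $\cA_i$, $i=1,\dots,n$, and set $B=\F[M]/(f_1+F_1,\dots,f_n+F_n)$. Then, with the same sign as in \eqref{eq:genericQ},
\begin{equation}\label{eq:generic}
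\Res_{\bfcA}(F_0,\ov\bff+\ov\bfF)=\pm\prod_v\Res_{\ov\bfcA_v}(\ov\bff_v+\ov\bfF_v)^{-h_{\cA_0}(v)}\cdot\norm_{B/\F}(F_0).
\end{equation}
\end{lemma}

\begin{proof}
A translation of the variables is an automorphism of $\F$, so we can suppose that $\ov\bff=0$. In characteristic zero the statement is then \eqref{eq:genericQ}.

In characteristic $p>0$, consider the discrete valuation ring $R=\Z[\ov\bfu]_{(p)}$ and the subscheme $V$ defined by the sections $F_1,\dots,F_n$ in the toric scheme of $\Sigma$ over $R$. Over $\Q$ and over $\F_p$, these sections define a vector bundle of rank $c-n$ over the toric variety. Its part above the toric boundary has dimension $c-1$, and so it does not dominate the space of coefficients. Hence both fibers of $V$ lie in the torus, and $V$ is the spectrum of $B_R=R[M]/(F_1,\dots,F_n)$. Being proper and affine, $V$ is finite over $R$.

The ring $B_R$ is a localization of a polynomial ring over $\Z[M]$, so it has no $p$-torsion. Therefore it is a free $R$-module, and the norm of $F_0$ commutes with the base changes to $\Q(\ov\bfu)$ and to $\F$. The directional resultants are units of $R$, and so \eqref{eq:genericQ} reduces modulo $p$ to \eqref{eq:generic}.
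\end{proof}

\begin{lemma}\label{lem:nonzero}
Suppose that $\Sigma$ is also adapted to $\cA_0$. If the sections $f_0,\dots,f_n$ have no common zero in $X$, then $\Res_{\bfcA}(f_0,\dots,f_n)\ne0$.
\end{lemma}

\begin{proof}
We can suppose that $\Res_{\bfcA}\ne\pm1$. Up to sign it is then a power of a primitive irreducible polynomial, and so its zero set in $\Spec(\Z[\bfu_0,\dots,\bfu_n])$ is irreducible. The sections $F_0,\dots,F_n$ define a vector bundle over the toric scheme of $\Sigma$ over $\Z$, whose image in $\Spec(\Z[\bfu_0,\dots,\bfu_n])$ is closed and irreducible. By the definition of the resultant, these two sets have the same nonempty fiber over $\Q$. Hence they coincide.
\end{proof}

\section{Basic properties of flags and symbols}\label{sec:flags}

In this section $X$ denotes any normal complete variety of dimension $n\ge0$. For $i=1,\dots,n$, let $L_i$ be a line bundle on $X$ with global sections
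\[
s_{i,0},\ s_{i,1},\ \dots,\ s_{i,c_i}
\]
such that $s_{i,1},\dots,s_{i,c_i}$ have no common zero. The section $s_{i,0}$ is arbitrary, and may be zero. Let $Z$ be the zero scheme of $s_{1,0},\dots,s_{n,0}$. For a variety $Y$ with a morphism to $X$, let $s_i(Y)$ be the first section in the $i$-th list whose pullback to $Y$ is nonzero.

\begin{definition}\label{def:flag}
A \emph{flag} $\bfY$ is obtained by setting $Y_n=X$ and choosing, for $i=n,\dots,1$, a component $D_i$ of the divisor of $s_i(Y_i)$ on $Y_i$, with normalization $Y_{i-1}$. Let $m_i\ge1$ be the multiplicity of $D_i$ in this divisor and put
\[
\phi_i=s_i(Y_i)/s_i(Y_{i-1})\in K(Y_i)^\times,
\]
so that $\ord_{D_i}(\phi_i)=m_i$. The flag \emph{ends} at the image in $X$ of the point $Y_0$, and its \emph{multiplicity} is $m_{\bfY}=m_1\cdots m_n$. For $g\in K(X)^\times$ we set
\[
g_n=g,\qquad g_{i-1}=(\phi_i,g_i)_{D_i},\qquad [g]_{\bfY}=g_0\in K^\times.
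\]
For $\zeta\in X$ we set $m_\zeta=\sum_{\bfY}m_{\bfY}$ and $[g]_\zeta=\prod_{\bfY}[g]_{\bfY}$, over the flags that end at $\zeta$. The point $\zeta$ is a \emph{virtual root} if $m_\zeta>0$.
\end{definition}

The map $g\mapsto[g]_\zeta$ is a group homomorphism.

\begin{proposition}\label{prop:basic}
The following properties hold.
\begin{enumerate}
\item\label{item:inZ} Every virtual root lies in $Z$.
\item\label{item:degree} The sum $\sum_\zeta m_\zeta$ is the intersection number of $L_1,\dots,L_n$.
\item\label{item:isolated} If $\zeta$ is an isolated point of $Z$ and $\cO_{X,\zeta}$ is Cohen--Macaulay, then $m_\zeta=\dim_K\cO_{Z,\zeta}$.
\item\label{item:unit} If $g$ is regular and nonzero at $\zeta$, then $[g]_\zeta=g(\zeta)^{m_\zeta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a flag, either $s_i(Y_i)=s_{i,0}$ or $s_{i,0}$ vanishes on $Y_i$. In both cases $s_{i,0}$ vanishes on $Y_{i-1}$, which gives \eqref{item:inZ}.

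Each $s_i(Y_i)$ is a nonzero section of $L_i$ on $Y_i$, and normalizations are finite and birational. Hence \eqref{item:degree} follows from the projection formula, by induction on $n$.

For \eqref{item:isolated}, consider the first steps $Y_n,\dots,Y_i$ of the construction, with $i\ge1$, and suppose that the image of $Y_i$ in $X$ contains $\zeta$. This image has dimension $i$, and $s_{i+1,0},\dots,s_{n,0}$ vanish on it. Since $\zeta$ is isolated in $Z$, the section $s_{i,0}$ does not vanish on it, and so $s_i(Y_i)=s_{i,0}$. By the projection formula, $m_\zeta$ is the multiplicity at $\zeta$ of the proper intersection $\div(s_{1,0})\cdots\div(s_{n,0})$, taken in a neighborhood of $\zeta$. The local equations of these divisors form a regular sequence, and so this multiplicity is $\dim_K\cO_{Z,\zeta}$, by repeated use of \cite[Lemma~1.7.2]{Ful98}.

In the situation of \eqref{item:unit}, $g$ is a unit along each $D_i$ of a flag ending at $\zeta$. By \eqref{eq:tame}, $g_{i-1}$ is then the restriction of $g_i^{m_i}$, and so $[g]_{\bfY}=g(\zeta)^{m_{\bfY}}$.
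\end{proof}

Put $u_{i,0}=1$ and $S_i=\sum_{j=0}^{c_i}u_{i,j}s_{i,j}$, and consider
\[
\Omega_X=\{S_1=\dots=S_n=0\}\subset X\times\A^c .
\]
Locally on $X$, the $i$-th equation can be solved for one of the variables $\bfu_i$. Thus $\Omega_X$ is a locally trivial bundle over $X$ with fiber $\A^{c-n}$. In particular it is a variety of dimension $c$. For $g\in K(X)^\times$, the function $\norm_{\Omega_X}(g)\in\F^\times$ is the product of the values of $g$ at the zeros of $S_1,\dots,S_n$ over $\ov\F$, counted with multiplicities. The next result is the main step in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:flags}
For every $g\in K(X)^\times$,
\[
\lc(\norm_{\Omega_X}(g))=\prod_\zeta[g]_\zeta ,
\]
the product being over the virtual roots.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=0$ both sides equal $g$.

Let $n\ge1$ and let $\Omega'\subset X\times\A^c$ be defined by $S_1,\dots,S_{n-1}$. It is a locally trivial bundle of affine spaces over $X$, hence a normal variety of dimension $c+1$, and it is proper over $\A^c$. The inverse image $\Omega'_D$ of a prime divisor $D$ of $X$ is a prime divisor of $\Omega'$, whose valuation restricts to $\ord_D$ on $K(X)$. Set $s=s_n(X)$ and $\Psi=S_n/s$. On $\Omega'$ we have
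\[
\div(\Psi)=\Omega_X-\sum_D\ord_D(s)\,\Omega'_D,\qquad\div(g)=\sum_D\ord_D(g)\,\Omega'_D .
\]
We compute the tame symbols of $\Psi$ and $g$ along these prime divisors. Since $\Omega_X$ dominates $X$, it is different from all the $\Omega'_D$, and so $(\Psi,g)_{\Omega_X}=g$.

Now fix $D$ and write $s_n(D)=s_{n,j}$ and $\phi_D=s/s_{n,j}$. Then $\Psi=(S_n/s_{n,j})\,\phi_D^{-1}$. The first factor is a unit along $\Omega'_D$, with restriction
\[
\ell_D=u_{n,j}+\sum_{k>j}u_{n,k}\,(s_{n,k}/s_{n,j})|_D .
\]
Hence $(\Psi,g)_{\Omega'_D}=\ell_D^{-\ord_D(g)}\,(\phi_D,g)_D^{-1}$.

Let $\wt D$ be the normalization of $D$, equipped with the pullbacks of the first $n-1$ lists of sections. The variety $\Omega'_D$ is birational over $\A^c$ to $\Omega_{\wt D}\times\A^{c_n}$. The reciprocity law \eqref{eq:weil} therefore gives
\begin{equation}\label{eq:recursion}
\norm_{\Omega_X}(g)=\prod_D\norm_{\Omega'_D}(\ell_D)^{\ord_D(g)}\cdot\prod_D\norm_{\Omega_{\wt D}}\big((\phi_D,g)_D\big).
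\end{equation}

We claim that $\lc(\norm_{\Omega'_D}(\ell_D))=1$. This is clear if $\Omega'_D$ does not dominate $\A^c$. Otherwise, let $r$ be the degree of $K(\Omega_{\wt D})$ over $\F'=K(\bfu_1,\dots,\bfu_{n-1})$. Then
\[
\norm_{\Omega'_D}(\ell_D)=\det\Big(u_{n,j}\,{\rm id}+\sum_{k>j}u_{n,k}H_k\Big)
\]
for some $r\times r$ matrices $H_k$ over $\F'$. As a polynomial in $\bfu_n$, this determinant contains $u_{n,j}^r$ with coefficient $1$. Each of its other monomials involves some $u_{n,k}$ with $k>j$, and so is larger. This also holds for $j=0$, where $u_{n,0}=1$. The exponents of $\bfu_n$ are compared before those of the other variables, and the claim follows.

If $D$ is not a component of $\div(s)$, then $s_n(D)=s$ and $\phi_D=1$. Taking lowest coefficients in \eqref{eq:recursion} we get
\[
\lc(\norm_{\Omega_X}(g))=\prod_D\lc\Big(\norm_{\Omega_{\wt D}}\big((\phi_D,g)_D\big)\Big),
\]
where $D$ now runs over the components of $\div(s)$. By the inductive hypothesis, the factor indexed by $D$ is the product of the $[g]_{\bfY}$ over the flags with $D_n=D$. This completes the proof.
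\end{proof}

As a first application we obtain a product formula on $X$, with its exact constant. Take for the moment $s_{i,0}=0$ for all $i$. For a prime divisor $D$ of $X$, let $R_D\in K[\ov\bfu]$ be the equation of the direct image in $\A^c$ of the part of $\Omega_X$ above $D$, normalized by $\lc(R_D)=1$. It is the resultant of $n$ general sections on $D$. Let $\lambda(g)\in K^\times$ be the product of all the symbols of $g$ for this choice of the $s_{i,0}$.

\begin{corollary}\label{cor:variety}
Let $\alpha=(\alpha_{i,j})\in K^c$ and $s_{i,0}=\sum_{j\ge1}\alpha_{i,j}s_{i,j}$, $i=1,\dots,n$. Then, for $g\in K(X)^\times$,
\[
\prod_\zeta[g]_\zeta=\lambda(g)\prod_DR_D^*(\alpha)^{\ord_D(g)},
\]
where $R_D^*(\alpha)=\lc(R_D(\alpha+\ov\bfu))$. If $g$ is regular and nonzero at the virtual roots, the left-hand side is $\prod_\zeta g(\zeta)^{m_\zeta}$.
\end{corollary}

\begin{proof}
Let $P(\ov\bfu)=\norm_{\Omega_X}(g)$, computed for $\alpha=0$. By \cite[Proposition~1.4]{Ful98}, $P$ and $\prod_DR_D^{\ord_D(g)}$ have the same divisor on $\A^c$. Their quotient is therefore the constant $\lc(P)$, which is $\lambda(g)$ by Theorem~\ref{thm:flags}. For an arbitrary $\alpha$ the norm of $g$ is $P(\alpha+\ov\bfu)$, and a second application of Theorem~\ref{thm:flags} gives the formula. The last statement is Proposition~\ref{prop:basic}\eqref{item:unit}.
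\end{proof}

\section{The Poisson formulae}\label{sec:poisson}

We return to the toric variety $X$ of \S\ref{sec:toric}, and apply \S\ref{sec:flags} to the sections $s_{i,0}=f_i$ and $s_{i,j}=\chi^{a_{i,j}}$, $j\ge1$. Then $S_i=f_i+F_i$. The algebra $B$ of Lemma~\ref{lem:generic} is $K(\Omega_X)$ if $\Omega_X$ dominates $\A^c$, and is zero otherwise. Hence, for every nonzero $f_0$ with support contained in $\cA_0$,
\begin{equation}\label{eq:start}
\Res_{\bfcA}(f_0,\ov\bff+\ov\bfF)=\pm\prod_v\Res_{\ov\bfcA_v}(\ov\bff_v+\ov\bfF_v)^{-h_{\cA_0}(v)}\cdot\norm_{\Omega_X}(f_0)
\end{equation}
in $\F^\times$.

\subsection{The product over the virtual roots}

We first construct the points $\wh\zeta$. For $\zeta\in O(\sigma)$, we write $f_{0,\zeta}$ for the part of $f_0$ supported in $\cA_{0,\sigma}$.

\begin{lemma}\label{lem:lift}
Let $\zeta\in O(\sigma)$ be a virtual root. There is a point $\wh\zeta\in\T_M$ such that
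\[
\chi^a(\wh\zeta)=\chi^a(\zeta)\ \text{ for }a\in\sigma^\bot\cap M,\qquad\chi^a(\wh\zeta)^{m_\zeta}=[\chi^a]_\zeta\ \text{ for }a\in M.
\]
If $\Sigma$ is adapted to $\cA_0$ and $f_{0,\zeta}(\wh\zeta)\ne0$, then $[f_0]_\zeta=f_{0,\zeta}(\wh\zeta)^{m_\zeta}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basic}\eqref{item:unit}, the first condition implies the second one on $\sigma^\bot\cap M$. This sublattice is a direct summand of $M$. On a basis of a complement, define $\chi^a(\wh\zeta)$ as any $m_\zeta$-th root of $[\chi^a]_\zeta$. The second condition then holds on $M$, because the symbol is multiplicative.

For the last claim, choose $b\in\cA_{0,\sigma}$. The function $\chi^{-b}f_0$ is regular at $\zeta$, with value $\chi^{-b}(\wh\zeta)f_{0,\zeta}(\wh\zeta)\ne0$. By Proposition~\ref{prop:basic}\eqref{item:unit},
\[
[f_0]_\zeta=[\chi^b]_\zeta\,[\chi^{-b}f_0]_\zeta=f_{0,\zeta}(\wh\zeta)^{m_\zeta}.\qedhere
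\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:roots}]
Both sides of \eqref{eq:main} are nonzero polynomials in $\bfu_0$. It is enough to compare their values on the dense open set of those $f_0$ at which neither of them vanishes. For such an $f_0$, the value of the left-hand side is $\lc(\Res_{\bfcA}(f_0,\ov\bff+\ov\bfF))$. By \eqref{eq:start} and Theorem~\ref{thm:flags},
\begin{equation}\label{eq:symbols}
\lc\big(\Res_{\bfcA}(f_0,\ov\bff+\ov\bfF)\big)=\pm\prod_v\Res^*_{\ov\bfcA_v}(\ov\bff_v)^{-h_{\cA_0}(v)}\cdot\prod_\zeta[f_0]_\zeta .
\end{equation}
Lemma~\ref{lem:lift} now gives \eqref{eq:main}. The last statement of the theorem holds because $\Res^*_{\bfcA}(F_0,\ov\bff)=\Res_{\bfcA}(F_0,\ov\bff)$ when the latter polynomial is nonzero.

For the corollary, take $\cA_0=\{a\}$. By the degree formula \cite[Proposition~3.4]{DS15}, $\Res_{\bfcA}$ is, up to sign, a power of $u_{0,1}$. Evaluating \eqref{eq:main} at $u_{0,1}=1$ gives
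\[
\prod_\zeta[\chi^a]_\zeta=\pm\prod_v\Res^*_{\ov\bfcA_v}(\ov\bff_v)^{\langle a,v\rangle}.
\]
By Proposition~\ref{prop:basic}, the virtual roots in $\T_M$ are the roots of $\ov\bff$ with their usual multiplicities, and each of them contributes $\chi^a(\xi)^{m_\xi}$.
\end{proof}

\begin{remark}\label{rem:iterate}
The identity \eqref{eq:symbols} holds for every $f_0\ne0$, and it does not require $\Sigma$ to be adapted to $\cA_0$.

Theorem~\ref{thm:main} can also be iterated. The scalar $\Res^*_{\ov\bfcA_v}(\ov\bff_v)$ is the first nonzero Taylor coefficient at $f_{1,v}$ of the polynomial $\Res^*_{\ov\bfcA_v}(F_{1,v},f_{2,v},\dots,f_{n,v})$. For $n\ge2$, the theorem in dimension $n-1$ factors this polynomial into linear forms. Unlike the recursion given by \eqref{eq:DS}, this one applies at every step, whatever the coefficients are.
\end{remark}

The factors at infinity in \eqref{eq:main} involve only the coefficients of $F_0$ on the boundary of $\Delta_0$. They can thus be separated from the others, and a single derivative of the resultant satisfies a Poisson formula over the roots in the torus.

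\begin{corollary}\label{cor:torus}
In the setting of Theorem~\ref{thm:main}, suppose that $\ov\bff$ has finitely many roots $\xi$ in $\T_M$ and that $\cA_0$ meets the interior of $\Delta_0$ in $M_\R$. Let $F_0^\circ$ be the part of $F_0$ supported in this interior. For a virtual root $\zeta\notin\T_M$, let $j(\zeta)$ be the least $j$ such that $u_{0,j}$ occurs in $F_{0,\zeta}$.

View $\Res^*_{\bfcA}(F_0,\ov\bff)$ as a polynomial in the variables of $F_0-F_0^\circ$. Then the coefficient of the monomial $\prod_{\zeta\notin\T_M}u_{0,j(\zeta)}^{m_\zeta}$ is $Q\cdot\prod_\xi F_0^\circ(\xi)^{m_\xi}$, where
\[
Q=\pm\prod_v\Res^*_{\ov\bfcA_v}(\ov\bff_v)^{-h_{\cA_0}(v)}\cdot\prod_{\zeta\notin\T_M}[\chi^{a_{0,j(\zeta)}}]_\zeta\in K^\times .
\]
\end{corollary}

\begin{proof}
Order the monomials in these variables lexicographically, with $u_{0,j}<u_{0,k}$ for $j<k$. The lowest term of $F_0(\xi)$ is $F_0^\circ(\xi)$. For $\zeta\notin\T_M$, that of $F_{0,\zeta}(\wh\zeta)$ is $u_{0,j(\zeta)}\chi^{a_{0,j(\zeta)}}(\wh\zeta)$. Now take lowest terms in \eqref{eq:main}.
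\end{proof}

\subsection{The product over the components of the zero scheme}

Let $E\to X$ be the total space of $L_1\oplus\dots\oplus L_n$, and let $z_i$ be the tautological section of the pullback of $L_i$. The locus
\[
\{t\ne0,\ tz_i=f_i\text{ for }i=1,\dots,n\}\subset E\times\A^1
\]
is isomorphic to $X\times(\A^1\setminus\{0\})$. The fiber of its closure over $t=0$ is the normal cone of $Z$ in $X$ \cite[Remark~5.1.1]{Ful98}. Let $\cX$ be the normalization of this closure. It has dimension $n+1$ and function field $K(X)(t)$. Each irreducible component $C$ of the locus $t=0$ in $\cX$ is a prime divisor. Its image in $X$ lies in $Z$, because $f_i=tz_i$ on $\cX$.

The equations $z_i+F_i=0$, $i=1,\dots,n$, define a locally trivial bundle $\Xi\subset\cX\times\A^c$ over $\cX$ with fiber $\A^{c-n}$. Its part $\Xi_C$ above $C$ is a variety of dimension $c$.

\begin{definition}\label{def:Lambda}
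For a connected component $W$ of $Z$ and $g\in K(X)^\times$ we set
\[
\Lambda_W(g)=\prod_C\norm_{\Xi_C}\big((-t,g)_C\big)\in\F^\times,
\]
the product being over the components $C$ whose image in $X$ lies in $W$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
By \eqref{eq:start}, for \eqref{eq:canonical} it suffices to show that
\begin{equation}\label{eq:lfnorm}
\lf(\norm_{\Omega_X}(g))=\prod_W\Lambda_W(g)\quad\text{for all }g\in K(X)^\times.
\end{equation}
Let $\Gamma$ be the generic fiber of $\Xi\to\A^c$. It is empty or a regular integral curve over $\F$ on which $t$ is not identically zero. Its points with $t=0$ correspond to the divisors $\Xi_C$ that dominate $\A^c$. At such a point the residue field is $K(\Xi_C)$, and the tame symbol of $-t$ and $g$ is the pullback of $(-t,g)_C$.

The map $\cX\to E\times\A^1$ is finite, and the equations $z_i=-F_i$ define a section of $E$ over $X_\F$. Hence $\Gamma$ is finite over the scheme
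\[
\{f_1+tF_1=\dots=f_n+tF_n=0\}\subset(X\times\A^1)_\F,
\]
and it is isomorphic to this scheme over $t\ne0$. In particular, $t\colon\Gamma\to\A^1_\F$ is proper, and its generic fiber is the base change of $\Spec(B)$ along $\ov\bfu\mapsto t\ov\bfu$.

If $t\colon\Gamma\to\A^1_\F$ is not dominant, then both its generic fiber and its fiber over $0$ are empty, and both sides of \eqref{eq:lfnorm} equal $1$. Otherwise it is finite, and
\[
\norm_{\Omega_X}(g)(t\ov\bfu)=\norm_{\F(\Gamma)/\F(t)}(g)=\prod_p\norm_{\F(\Gamma)_p/\F((t))}(g),
\]
where $\F(\Gamma)_p$ runs over the completions at the points with $t=0$. Taking the coefficient of the lowest power of $t$ and applying Proposition~\ref{prop:weil}\eqref{item:norm}, we obtain \eqref{eq:lfnorm}.

Now let $\zeta\in O(\sigma)$ be an isolated point of $Z$, with notation as in \eqref{eq:local}. The $y_i$ form a system of parameters of the Cohen--Macaulay ring $\wh\cO_{X,\zeta}$. This ring is therefore free over $K[[y_1,\dots,y_n]]$, of rank $m_\zeta$ by Proposition~\ref{prop:basic}\eqref{item:isolated}. Nonzero elements of $\cO_{X,\zeta}$ are not zero divisors in it, so their norms are nonzero. By multiplicativity, it is enough to prove \eqref{eq:isolated} for such an element $g$.

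Repeat the construction of $\Xi$ and $\Gamma$ over the chart $X_\sigma$, with $F_i$ replaced by $\ell_{i,\zeta}\chi^{b_i}$. Each $\ell_{i,\zeta}$ is a nonzero linear form in $\bfu_i$, so we get again a bundle of affine spaces. Let $\Gamma'$ be its generic fiber. The sections $F_i$ and $\ell_{i,\zeta}\chi^{b_i}$ agree at $\zeta$. Hence the varieties $\Xi_C$ with $C$ above $\zeta$ are unchanged.

As before, $\Gamma'$ is finite over the scheme $\{y_i+t\ell_{i,\zeta}=0\text{ for all }i\}\subset(X_\sigma\times\A^1)_\F$, and is isomorphic to it over $t\ne0$. Let $B'$ be the completed local ring of this scheme at $(\zeta,0)$. Then $B'[1/t]$ is the product of the completions of $\F(\Gamma')$ at the points above $(\zeta,0)$. By Proposition~\ref{prop:weil}\eqref{item:norm}, the coefficient of the lowest power of $t$ in $\norm_{B'[1/t]/\F((t))}(g)$ is $\Lambda_\zeta(g)$. On the other hand,
\[
B'=\wh\cO_{X,\zeta}\otimes_{K[[y_1,\dots,y_n]]}\F[[t]],
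\]
where $y_i$ maps to $-t\ell_{i,\zeta}$. So this norm equals $\norm_\zeta(g)(-t\ell_{1,\zeta},\dots,-t\ell_{n,\zeta})$. The $\ell_{i,\zeta}$ are algebraically independent over $K$, and hence its lowest coefficient is the right-hand side of \eqref{eq:isolated}.
\end{proof}

Suppose finally that $X$ is smooth and projective and that $Z$ is finite. Let $v$ run over the primitive generators of the rays of $\Sigma$. For each $\zeta\in Z$, choose a maximal cone $\tau$ with $\zeta\in X_\tau\simeq\A^n$. Let $x_{\zeta,v}$ be the coordinate of this chart dual to $v$ if $v\in\tau$, and $1$ otherwise. This amounts to choosing homogeneous coordinates for $\zeta$. If $\Sigma$ is adapted to $\cA_0$, the local equation of $f_0$ in this chart is
\[
f_0^\zeta=f_0\prod_vx_{\zeta,v}^{-h_{\cA_0}(v)} .
\]

\begin{corollary}\label{cor:cox}
In this situation, each quotient
\[
\rho_v=\frac{\lf\big(\Res_{\ov\bfcA_v}(\ov\bff_v+\ov\bfF_v)\big)}{\prod_{\zeta\in Z}\Lambda_\zeta(x_{\zeta,v})}
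\]
is a constant in $K^\times$. For every $\cA_0$ to which $\Sigma$ is adapted and every $f_0$ with support contained in $\cA_0$,
\begin{equation}\label{eq:cox}
\Res_{\bfcA}(f_0,f_1,\dots,f_n)=\pm\prod_v\rho_v^{-h_{\cA_0}(v)}\cdot\prod_{\zeta\in Z}f_0^\zeta(\zeta)^{m_\zeta}.
\end{equation}
If $x_{\zeta,v}(\zeta)\ne0$, then $\Lambda_\zeta(x_{\zeta,v})=x_{\zeta,v}(\zeta)^{m_\zeta}$. If $x_{\zeta,v}(\zeta)=0$ and $m_\zeta=1$, then $\Lambda_\zeta(x_{\zeta,v})$ is the entry indexed by $v$ of $-J^{-1}(\ell_{1,\zeta},\dots,\ell_{n,\zeta})^{\rm T}$, where $J$ is the Jacobian matrix of $y_1,\dots,y_n$ at $\zeta$ in the chosen chart.
\end{corollary}

\begin{proof}
By \eqref{eq:isolated}, $\Lambda_\zeta(g)=g(\zeta)^{m_\zeta}$ when $g$ is a unit at $\zeta$. If the section $f_0$ has no zero on $Z$, then \eqref{eq:cox} follows from this fact, Lemma~\ref{lem:nonzero} and \eqref{eq:canonical}. These $f_0$ are dense, and so \eqref{eq:cox} holds for all $f_0$.

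It follows that $\prod_v\rho_v^{h_{\cA_0}(v)}\in K^\times$ for every $\cA_0$ to which $\Sigma$ is adapted. Every invariant divisor on $X$ is a difference of ample invariant divisors. Hence the vectors $(h_{\cA_0}(v))_v$ generate the group of all integer vectors indexed by the rays, and each $\rho_v$ lies in $K^\times$.

If $m_\zeta=1$, then $\wh\cO_{X,\zeta}=K[[y_1,\dots,y_n]]$ and $\norm_\zeta$ is the identity. The lowest form of a coordinate vanishing at $\zeta$ is its linear part, which is given by the corresponding row of $J^{-1}$.
\end{proof}

\section{Relation with earlier work and further examples}\label{sec:comparison}

We first check that Theorem~\ref{thm:main} contains the formula of D'Andrea and Sombra.

\begin{proposition}\label{prop:DS}
Suppose that $\Res_{\ov\bfcA_v}(\ov\bff_v)\ne0$ for all $v$. Then the virtual roots are the isolated roots of $\ov\bff$ in $\T_M$, and $\Res_{\bfcA}(F_0,\ov\bff)\ne0$. Hence \eqref{eq:main} reduces to \eqref{eq:DS}.
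\end{proposition}

\begin{proof}
If $\MV_M(\Delta_1,\dots,\Delta_n)=0$, then by Proposition~\ref{prop:basic} no system with these supports has virtual or isolated roots. Thus $B=0$, and we conclude by evaluating \eqref{eq:generic} at $\ov\bfu=0$.

Otherwise, Proposition~\ref{prop:basic} shows that $\Omega_X\to\A^c$ is surjective. Let $U\subset\A^c$ be the affine open set where no $\Res_{\ov\bfcA_v}(\ov\bff_v+\ov\bfF_v)$ vanishes. It contains $0$. For $a\in M\setminus\{0\}$, the identity \eqref{eq:generic} with first support $\{0,a\}$ shows that the characteristic polynomial of $\chi^a$ on $B=K(\Omega_X)$ has its coefficients in $K[U]$. Hence the affine variety $\Omega_X\cap(\T_M\times U)$ is finite over $U$. It is then closed, as well as open, in the irreducible variety $\Omega_X\cap(X\times U)$, and so the two coincide. Taking the fiber over $0$, we see that $Z$ is a finite subscheme of $\T_M$. The claims follow from Proposition~\ref{prop:basic} and Lemma~\ref{lem:nonzero}.
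\end{proof}

The closest earlier result for arbitrary coefficients is due to Rojas. For positive mixed volume, \cite[Main Theorems~2 and~4]{Roj99} show that the lowest coefficient in $t$ of $\Res_{\bfcA}(F_0,\ov\bff-t\ov\bff')$, for a suitable system $\ov\bff'$, splits into linear forms given by points of $Z$, among which are all the isolated ones. The idea of replacing a vanishing resultant by a lowest coefficient is taken from that work and from \cite{Can90}. What Theorems~\ref{thm:main} and~\ref{thm:canonical} add is the scalar factor and a description of the contribution of each component in terms of $\ov\bff$. The formulae of \cite[\S3]{DJS23}, which correct and extend those of \cite{Min03}, concern the evaluation at general systems with smaller supports. They do not address cancellations between nonzero coefficients, such as that in Example~\ref{ex:conic}. Systems with finitely many zeros at toric infinity, as in Corollary~\ref{cor:cox}, are studied from the point of view of residues in \cite{DD26}.

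The iterated tame symbols of Definition~\ref{def:flag} are Parshin symbols. Khovanskii \cite{Kho99} used such symbols to compute the product of the roots of a system with developed Newton polytopes, and this was pursued by Soprounov \cite{Sop04} and by Khovanskii and Monin \cite{KM17}. Developed systems have no zeros at infinity. The paper \cite{KM17} also explains the link between Weil reciprocity and the Poisson formula in one variable, and announces an extension of the Poisson formula beyond toric varieties, which is the setting of Corollary~\ref{cor:variety}. The use of flags in intersection theory goes back to Parshin \cite{Par83}. Our cycle of virtual roots is a particular representative of the product of pseudo-divisors of \cite[Chapter~2]{Ful98}, built in the manner of the St\"uckrad--Vogel algorithm \cite{SV82}.

In the next example there is a curve of zeros at infinity, and $\Res_{\bfcA}(f_0,\ov\bff)$ vanishes for all $f_0$.

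\begin{example}\label{ex:spheres}
Let $K=\CC$, $n=3$, and let $X=\P^3$ with coordinates $(w:x:y:z)$. Take $f_0=\gamma_0+\gamma_1x+\gamma_2y+\gamma_3z$ with general coefficients, and the three spheres
\[
f_3=x^2+y^2+z^2-3,\quad f_2=f_3+\beta(z-1),\quad f_1=f_3+\alpha(y-1),
\]
with $\alpha\beta\ne0$. For $i\ge1$, let $\cA_i$ correspond to the monomials of degree at most $2$, listed starting with $x^2$ and $y^2$. Only $v=(-1,-1,-1)$ contributes to the first product, with exponent $1$. The three initial forms equal $x^2+y^2+z^2$, and the lowest term of $\Res_{\ov\bfcA_v}(\ov\bff_v+\ov\bfF_v)$ is $\pm u_{1,2}^4u_{2,1}^4$. Thus $\Res^*_{\ov\bfcA_v}(\ov\bff_v)=\pm1$.

On the quadric $Y_2=\{f_3=0\}$, the divisor of $f_2$ consists of the conics $z=w$ and $w=0$. On the first one, $f_1$ has four simple zeros. Two of them are the roots $(\pm1,1,1)$. The other two are $(0:1:\pm\ii:0)$, where $\phi_1=\alpha(y-1)/x^2$ and the symbol of $f_0$ is $\mp\ii\alpha(\gamma_1\pm\ii\gamma_2)$.

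For the second conic, $\phi_2=\beta(z-1)/x^2$ and $g_1=-\beta z(\gamma_1x+\gamma_2y+\gamma_3z)/x^2$. The section $f_1$ vanishes on this conic, so we cut it with $x^2$. This gives the points $(0:0:1:\pm\ii)$, each with multiplicity $2$. There $\phi_1=x^2/y^2$, and the symbol of $f_0$ is $-\beta^2(\gamma_2\pm\ii\gamma_3)^2$. The multiplicities add up to $8$, and the right-hand side of \eqref{eq:main} is
\[
\pm\alpha^2\beta^4(\gamma_1^2+\gamma_2^2)(\gamma_2^2+\gamma_3^2)^2f_0(1,1,1)f_0(-1,1,1).
\]
The left-hand side is the coefficient of $u_{1,1}^2$ in $\Res_{\bfcA}(f_0,f_1+u_{1,1}x^2,f_2,f_3)$. One recovers the same value by subtracting $f_3$ from the two middle polynomials and using the multiplicativity of the homogeneous resultant.
\end{example}

The last example shows that the virtual roots cannot be made canonical.

\begin{example}\label{ex:choice}
Let $K=\CC$, $X=\P^2$ and $f_1=f_2=1+x+y$, with their own supports. The mixed volume is $1$, and $Z$ is the line where the sum of the three homogeneous coordinates vanishes. The permutations of these coordinates preserve all the data, but no point of $Z$ is fixed by all of them. Hence no effective cycle of degree $1$ on $Z$ respects the symmetries of the system.
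\end{example}

\end{document}
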